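\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\ud}{\, \mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}

\title[]{Sharp regularity of functions with two ultradifferentiable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p,q\geq 2$ be coprime integers and put $s=p+q$. We prove that if $f^p$ and $f^q$ belong to a Denjoy-Carleman class $\cC_M$ on an open subset of $\R^n$, then $f$ belongs to the class defined by the sequence $(M_{sj})^{1/s}$. No growth condition on the weight sequence $M$ is required. For every non-quasianalytic $M$ that lacks moderate growth, $s$ cannot be replaced by a smaller number. In particular, Joris's theorem holds in a non-quasianalytic class if and only if its weight sequence has moderate growth. We also show that $f$ is of class $\cC^j$ as soon as $f^p$ and $f^q$ are of class $\cC^{sj}$, and that the order $sj$ is optimal up to $O(\sqrt{j})$. The counter-examples are built from polynomials that nearly attain Davenport's bound for the degree of $P^q-Q^p$.
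\end{abstract}

\maketitle

\section*{Introduction}
A theorem of H. Joris \cite{Jor} asserts that a function $f$ is smooth whenever two of its powers $f^p$ and $f^q$, with coprime exponents, are smooth. Complex-valued functions were considered in \cite{DKP}, and I. Amemiya and K. Masuda \cite{AM} found a short proof based on formal power series. A third proof, by holomorphic approximation, was posted on \emph{MathOverflow} by the contributor ``fedja'' \cite{Fed}. It shows that a fixed fraction of the derivatives of $f^p$ and $f^q$ is passed on to $f$, without identifying the best fraction.

V. Thilliez \cite{Th2} adapted this last argument to Denjoy-Carleman classes. He proved that, in one variable, Joris's theorem holds in $\cC_M$ when the weight sequence $M$ has moderate growth, and he exhibited a family of sequences without moderate growth for which it fails. D. N. Nenning, A. Rainer and G. Schindl \cite{NRS1, NRS2} then extended the positive result to all dimensions, to Beurling classes and to classes defined by weight matrices, always under a form of moderate growth.\\

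Our aim is to remove the moderate growth assumption and to determine how much regularity is lost without it. The loss is governed by the sum $s=p+q$. For any weight sequence $M$, in any dimension, $f$ belongs to the class associated with $(M_{sj})^{1/s}$. This class is $\cC_M$ exactly when $M$ has moderate growth. For all the other non-quasianalytic sequences, we show that no number smaller than $s$ will do, even for nonnegative functions of one variable. The same number gives the asymptotically exact loss in finite differentiability classes.

As in \cite{Fed, Th2}, we regularize a quotient and control the resulting $\bar\partial$-derivative by an $L^2$ estimate. However, we work at one point at a time, with the Taylor polynomials $P$ and $Q$ of $f^p$ and $f^q$, and we cut off according to the value of $Q^p/P^q$ instead of the size of a denominator. This brings in the Wronskian $pPQ'-qP'Q$, familiar from the proof of the $abc$ theorem for polynomials. Its homogeneity with respect to $f$ is $p+q$. The extremal cases of the $abc$ theorem are, in turn, the starting point for the counter-examples.\\

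Here is the plan of the article.

Section \ref{classes} fixes the notation for sequences and classes.

Section \ref{results} recalls what was known, states the main result (Theorem \ref{main}) and its counterpart for finite differentiability (Theorem \ref{finite}), and draws some consequences.

Section \ref{prep} contains an estimate for pairs of polynomials, from which the positive statements are derived in Section \ref{positive}. Joris's theorem is not used, and is reproved along the way.

Section \ref{negative} is devoted to the counter-examples. It relies on an existence theorem of U. Zannier \cite{Zan}.

\section{Denjoy-Carleman classes}\label{classes}
\subsection{Weight sequences and their shifts}
We follow the conventions of \cite{Th2}. A \emph{weight sequence} is a nondecreasing, logarithmically convex sequence $M=(M_j)_{j\geq 0}$ with $M_0=1$ and $(M_j)^{1/j}\to\infty$. Such a sequence satisfies $M_jM_k\leq M_{j+k}$. It has \emph{moderate growth} if, for some $A>0$,
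\begin{equation*}
M_{j+k}\leq A^{j+k}M_jM_k\ \text{ for all } j,k\in\N,
\end{equation*}
and it is \emph{non-quasianalytic} if $\sum_{j\geq 0}\frac{M_j}{(j+1)M_{j+1}}<\infty$. We write $M\preceq N$ when $\sup_{j\geq 1}(M_j/N_j)^{1/j}<\infty$.

The numbers $t_l=M_l/M_{l+1}\leq 1$ decrease to $0$. We extend $M$ to real indices by setting $M_x=M_l\,t_l^{\,l-x}$ for $l\leq x\leq l+1$. Then $x\mapsto\ln M_x$ is convex and vanishes at $0$, so that $\ell(x)=x^{-1}\ln M_x$ is nondecreasing. The function $h_M(t)=\inf_{j\in\N}t^jM_j$ satisfies
\begin{equation}\label{contact}
h_M(t_l)=t_l^{\,x}M_x\ \text{ for }\ l\leq x\leq l+1.
\end{equation}
For any real $\kappa\geq 1$, we define the weight sequence $M^{[\kappa]}$ by
\begin{equation*}
M^{[\kappa]}_j=(M_{\kappa j})^{1/\kappa}.
\end{equation*}
Since $\ln M_j^{[\kappa]}=j\ell(\kappa j)$ for $j\geq1$, it is nondecreasing with respect to $\kappa$, and $M^{[1]}=M$.

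\begin{lem}\label{shift}
If $M$ has moderate growth, then $M^{[\kappa]}\preceq M$ for every $\kappa\geq 1$. If it does not, then $M^{[\kappa']}\not\preceq M^{[\kappa]}$ whenever $1\leq\kappa<\kappa'$.
\end{lem}
\begin{proof}
Because $M_{j+k}^2\leq M_{2j}M_{2k}$, moderate growth is equivalent to the boundedness of $\ell(2j)-\ell(j)$ for $j\geq 1$. The first assertion follows by iteration. Suppose now that $M^{[\kappa']}\preceq M^{[\kappa]}$, that is, $\ell(\kappa'j)\leq \ell(\kappa j)+C$ for all integers $j\geq1$. Fix $\alpha$ with $1<\alpha<\kappa'/\kappa$. Taking $j=\lfloor x/\kappa\rfloor$, we get $\ell(\alpha x)\leq\ell(x)+C$ for all large $x$. After finitely many iterations, we see that $\ell(2j)-\ell(j)$ is bounded.
\end{proof}

\begin{exam}\label{qgev}
For $\lambda>0$, let $M^\lambda_j=\exp(\lambda j^2/4)$. The ratio of $(M^\lambda)^{[\kappa]}_j$ to $M^{\kappa\lambda}_j$ lies between two positive constants.
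\end{exam}

\subsection{The classes}
Let $\Omega$ be open in $\R^n$. The class $\cC_M(\Omega)$ consists of the smooth functions $f:\Omega\to\C$ which satisfy, on each compact subset of $\Omega$, estimates of the form $\vert\partial^Jf\vert\leq C\sigma^jj!M_j$ for all $J\in\N^n$. Here $j$ is the length of $J$. The corresponding ring of germs at the origin is denoted by $\cC_M(\R^n,0)$.

For a unit vector $v\in\R^n$, let $\partial_v$ be the derivative in the direction $v$. At every point, we have
\begin{equation}\label{polar}
n^{-j}\sup_v\vert\partial_v^jf\vert\leq\max_{\vert J\vert=j}\vert\partial^Jf\vert\leq e^j\sup_v\vert\partial_v^jf\vert,
\end{equation}
the second inequality being a consequence of the polarization formula. As in \cite{NRS2}, this allows us to work with directional derivatives.

For smooth functions on $\R$, we set
\begin{equation*}
\Vert g\Vert_\sigma=\sup_{x\in\R,\ l\in\N}\frac{\vert g^{(l)}(x)\vert}{\sigma^ll!M_l}.
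\end{equation*}
If $M$ is non-quasianalytic, then for every $\delta>0$ there is a smooth function $\chi:\R\to[0,1]$ such that
\begin{equation}\label{cutoff}
\chi=1 \text{ near } 0,\qquad \operatorname{supp}\chi\subset(-\delta,\delta),\qquad \Vert\chi\Vert_2<\infty.
\end{equation}
Indeed, put $a_l=\min(\varepsilon,t_l/(l+1))$, with $\varepsilon$ so small that $\sum a_l<\delta/4$. By \cite[Theorem 1.3.5]{Hor}, there is a smooth $\phi\geq0$ with integral $1$, supported in $[0,\sum a_l]$, such that $\vert\phi^{(l)}\vert\leq 2^l/(a_0\cdots a_l)$. Take for $\chi$ the convolution of $\phi$ with the indicator function of $[-\delta/2,\delta/2]$.

\section{Functions with two regular powers}\label{results}
From now on, $p$ and $q$ are coprime integers with $2\leq p<q$, and
\begin{equation*}
s=p+q\geq 5.
\end{equation*}
Functions are complex-valued unless stated otherwise, and $\Omega$ is an open subset of $\R^n$.

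\subsection{Background and known results}
By \cite[Theorem 2.2.1]{Th2}, if $M$ has moderate growth and $f^p,f^q\in\cC_M(\R,0)$, then $f\in\cC_M(\R,0)$. The most general extension known to us is \cite[Theorem 1.1]{NRS2}. It holds in every dimension, for weight matrices which have moderate growth and satisfy a further regularity condition. These proofs start from two consecutive powers $f^m$ and $f^{m+1}$, and the approximation error for these powers is raised to an exponent smaller than $1/(m(m+1))$ in the course of the argument. Moderate growth is what makes this harmless.

In the other direction, \cite[Remark 2.2.3]{Th2} gives a function $f$ with $f^p,f^q\in\cC_{M^\lambda}(\R,0)$ whose exact class is $\cC_{M^{p\lambda}}(\R,0)$, with the notation of Example \ref{qgev}. Thus, for these particular sequences, a shift by a factor at least $p$ was known to be unavoidable.

\subsection{The sharp form of Joris's theorem in Denjoy-Carleman classes}
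\begin{thm}\label{main}
Let $M$ be a weight sequence.
\begin{enumerate}
\item[(i)] If $f:\Omega\to\C$ is a function such that $f^p$ and $f^q$ belong to $\cC_M(\Omega)$, then $f$ belongs to $\cC_{M^{[s]}}(\Omega)$.
\item[(ii)] Assume that $M$ is non-quasianalytic. Let $N$ be a weight sequence such that $M^{[\kappa]}\not\preceq N$ for some $\kappa$ with $1\leq\kappa<s$. Then there is a smooth function $f:\R\to[0,\infty)$ such that $f^p$ and $f^q$ belong to $\cC_M(\R)$, while $f\notin\cC_N(\R,0)$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{prep} to \ref{negative}. By Lemma \ref{shift}, part (i) contains the main theorem of \cite{Th2}. Together, the two parts give the following.

\begin{cor}\label{charact}
Let $M$ be a non-quasianalytic weight sequence, and let $n\geq1$ and $\kappa\geq 1$. The implication
\begin{equation*}
f^p,f^q\in\cC_M(\R^n,0)\ \Longrightarrow\ f\in\cC_{M^{[\kappa]}}(\R^n,0)
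\end{equation*}
holds if and only if $M$ has moderate growth or $\kappa\geq p+q$. In particular, Joris's theorem holds in $\cC_M(\R^n,0)$ if and only if $M$ has moderate growth.
\end{cor}
\begin{proof}
Sufficiency follows from part (i) and Lemma \ref{shift}. If $M$ lacks moderate growth and $\kappa<\kappa'<s$, then $M^{[\kappa']}\not\preceq M^{[\kappa]}$. Part (ii) provides a counter-example in one variable, which can be regarded as a function of $n$ variables.
\end{proof}

\begin{exam}
If $f^2$ and $f^3$ are of class $\cC_{M^\lambda}$, then $f$ is of class $\cC_{M^{5\lambda}}$, and $5$ is the best possible constant.
\end{exam}

\begin{rem}
Non-quasianalyticity cannot be dropped from part (ii). In one variable, there is no loss at all in quasianalytic classes that are stable under derivation \cite{Th1}. For quasianalytic classes without moderate growth in several variables, part (i) applies, but we do not know whether a loss really occurs.
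\end{rem}

\subsection{Finite differentiability and other classes}
Part (i) of Theorem \ref{main} comes from a pointwise inequality which involves only finitely many derivatives.

\begin{thm}\label{finite}
Let $j\geq 1$ be an integer.
\begin{enumerate}
\item[(i)] If $f:\Omega\to\C$ is a function such that $f^p$ and $f^q$ are of class $\cC^{sj}$, then $f$ is of class $\cC^j$. Moreover, let $x\in\Omega$, let $v$ be a unit vector, and let $\rho,K>0$ be such that
\begin{equation}\label{hyp}
\frac{\rho^l}{l!}\vert\partial_v^l(f^r)(x)\vert\leq K^r\ \text{ for } r\in\{p,q\} \text{ and } 0\leq l\leq sj.
\end{equation}
Then we have, with a constant $C$ depending only on $p$ and $q$,
\begin{equation}\label{concl}
\frac{\rho^j}{j!}\vert\partial_v^jf(x)\vert\leq CjK.
\end{equation}
\item[(ii)] For any integer $k$ with $1\leq k\leq sj-(3s+2)\sqrt{j}$, there is a function $f:\R\to[0,\infty)$ such that $f^p$ and $f^q$ are of class $\cC^k$, while $f$ is not of class $\cC^j$ in any neighborhood of $0$.
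\end{enumerate}
\end{thm}

The least order of differentiability of $f^p$ and $f^q$ which guarantees $f\in\cC^j$ is therefore $(p+q)j-O(\sqrt j)$. We do not determine its exact value.

\begin{cor}\label{logconv}
Let $L$ be a positive, logarithmically convex sequence with $L_0=1$, and let $B\geq1$ and $\sigma>0$. Assume that $f^p$ and $f^q$ are smooth in $\Omega$ and that, for a given point $x$ and a given unit vector $v$, we have $\vert\partial_v^l(f^r)(x)\vert\leq B\sigma^lL_l$ for $r\in\{p,q\}$ and all $l\in\N$. Then $f$ is smooth and
\begin{equation*}
\vert\partial_v^jf(x)\vert\leq CB\,(2e^{s/p}\sigma)^j(L_{sj})^{1/s}\ \text{ for all } j\in\N,
\end{equation*}
where $C$ depends only on $p$ and $q$.
\end{cor}
\begin{proof}
Smoothness follows from Theorem \ref{finite}(i), and the case $j=0$ is obvious. For $j\geq1$, put $k=sj$ and $\rho=k/(\sigma L_k^{1/k})$. Since $L_l\leq L_k^{l/k}$ for $l\leq k$, the left-hand side of \eqref{hyp} is at most $Bk^l/l!\leq Be^k$. Hence \eqref{hyp} holds with $K=Be^{k/p}$. We conclude by \eqref{concl}, using $j\leq 2^j$ and $j!\leq k^j$.
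\end{proof}

This estimate also removes an assumption from \cite[Theorem 1.1]{NRS2}. Let $\mathcal{L}$ be a totally ordered family of sequences $L$ as in Corollary \ref{logconv}. A smooth function belongs to the Roumieu class $\mathcal{E}^{\{\mathcal L\}}(\Omega)$ if, on each compact set, it satisfies $\sup_J\vert\partial^Jf\vert/(\sigma^jL_j)\leq C$ for some $L\in\mathcal L$, some $\sigma>0$ and some $C$. It belongs to the Beurling class $\mathcal{E}^{(\mathcal L)}(\Omega)$ if such a bound exists for every $L\in\mathcal L$ and every $\sigma>0$. Write $L\to L'$ if $L_{j+k}\leq A^{j+k}L'_jL'_k$ for some $A$ and all $j,k$.

\begin{cor}\label{matrix}
If for every $L\in\mathcal L$ there is $L'\in\mathcal L$ with $L\to L'$, then $f^p,f^q\in\mathcal{E}^{\{\mathcal L\}}(\Omega)$ implies $f\in\mathcal{E}^{\{\mathcal L\}}(\Omega)$. If for every $L'\in\mathcal L$ there is $L\in\mathcal L$ with $L\to L'$, the same is true for $\mathcal{E}^{(\mathcal L)}(\Omega)$.
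\end{cor}
\begin{proof}
The relation $L\to L'$ gives $(L_{2j})^{1/2}\leq A^jL'_j$. If $2^a\geq s$, a chain of $a$ such relations from $L$ to $L''$ therefore yields $(L_{sj})^{1/s}\leq(L_{2^aj})^{1/2^a}\leq A_1^jL''_j$ for some $A_1$. Apply Corollary \ref{logconv} and \eqref{polar}.
\end{proof}

\begin{rem}
Every Braun-Meise-Taylor class is defined by a family $\mathcal L$ which satisfies both conditions of Corollary \ref{matrix}; see \cite{RS} or \cite[Sections 3.2 and 4.5]{NRS1}. Joris's theorem thus holds in all these classes, whereas \cite[Corollary 1.2]{NRS2} assumes that the weight function is concave. The sentence following that corollary in the arXiv version of \cite{NRS2} states that concavity is necessary up to equivalence. That statement is incompatible with Corollary \ref{matrix}.
\end{rem}

\section{Preparations}\label{prep}
In this section, $C$ stands for constants depending only on $p$ and $q$. We denote by $\lambda$ the Lebesgue measure on $\C$, and by $\Delta$ the disk $\{w\in\C:\vert w-1\vert<1/2\}$.

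\subsection{A left inverse for the map $t\mapsto(t^p,t^q)$}
Choose integers $a$ and $b$ with $ap+bq=1$. On the open set $\Gamma=\{(x,y)\in\C^2: x\neq0,\ y^p/x^q\in\Delta\}$, we define a holomorphic function by
\begin{equation*}
T(x,y)=x^ay^b\,(y^p/x^q)^{-b/p},
\end{equation*}
using the principal branch of the power. It satisfies $T(x,y)^p=x$, and $T(t^p,t^q)=t$ for $t\neq0$. Since $\vert xy\vert=\vert y^p/x^q\vert^{1/p}\vert T(x,y)\vert^s$, we have
\begin{equation}\label{Ts}
\vert T(x,y)\vert^s\leq 2\vert xy\vert\ \text{ in } \Gamma.
\end{equation}
Fix a smooth function $\psi:\C\to[0,1]$, compactly supported in $\Delta$ and equal to $1$ near $1$. Put
\begin{equation*}
\Theta(x,y)=\psi(y^p/x^q)\,T(x,y)\ \text{ in } \Gamma,\qquad \Theta(x,y)=0\ \text{ in } \C^2\setminus\Gamma.
\end{equation*}

\begin{lem}\label{theta}
The function $\Theta$ is continuous in $\C^2$, smooth outside the origin, and holomorphic near each point $(t^p,t^q)$ with $t\neq0$. For $t\in\C$ and $c>0$, we have
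\begin{equation*}
\Theta(t^p,t^q)=t,\qquad \Theta(c^px,c^qy)=c\,\Theta(x,y),\qquad\vert\Theta(x,y)\vert\leq\vert x\vert^{1/p}.
\end{equation*}
\end{lem}
\begin{proof}
The three formulas follow from the definition, and the last one gives continuity at the origin. Near any other point of $\C^2\setminus\Gamma$, the function $\Theta$ vanishes identically. Near $(t^p,t^q)$, with $t\neq 0$, it coincides with $T$.
\end{proof}

\subsection{An estimate for pairs of polynomials}
Let $j\geq1$ and $k=sj$. We denote by $\mathcal{J}_k$ the set of pairs $(P,Q)$ of complex polynomials of degree at most $k$ such that
\begin{equation*}
W=pPQ'-qP'Q\ \text{ is divisible by } z^k.
\end{equation*}
With such a pair we associate the continuous function $u(z)=\Theta(P(z),Q(z))$ and the means
\begin{equation*}
I_{l,r}(P,Q)=\frac{1}{2\pi i}\int_{\vert z\vert=r}\frac{u(z)}{z^{l+1}}\ud z\qquad(0\leq l\leq j,\ r>0).
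\end{equation*}

\begin{prop}\label{key}
For $0\leq l\leq j$, the limit $\Lambda_l=\lim_{r\to0}I_{l,r}$ exists and is a continuous function on $\mathcal{J}_k$. If the coefficients of $P$ and $Q$ are bounded in modulus by $K^p$ and $K^q$ respectively, then $\vert\Lambda_l(P,Q)\vert\leq CjK$.
\end{prop}
\begin{proof}
We claim that, under this assumption on the coefficients,
\begin{equation}\label{cauchy}
\vert I_{l,r}(P,Q)-I_{l,r'}(P,Q)\vert\leq CkKr^{1/s}\ \text{ for } 0<r'<r\leq1.
\end{equation}
This suffices. Indeed, each $I_{l,r}$ is continuous in $(P,Q)$, and \eqref{cauchy} shows that the convergence is uniform on bounded subsets of $\mathcal J_k$. The bound on $\Lambda_l$ follows from \eqref{cauchy} and from $\vert I_{l,1}\vert\leq(k+1)^{1/p}K$.

To prove \eqref{cauchy}, we may assume that $K=1$, by homogeneity of $\Theta$. We may also assume that neither $P$ nor $Q$ is the zero polynomial, since otherwise $u=0$. Consider the rational function $\beta=Q^p/P^q$ and the open set $E=\{z\in\C:(P(z),Q(z))\in\Gamma\}$. The function $u$ is smooth outside the finite set $Z$ of common zeros of $P$ and $Q$. We have $\partial u/\partial\bar z=0$ outside $E\cup Z$, and
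\begin{equation*}
\frac{\partial u}{\partial\bar z}=\frac{\partial\psi}{\partial\bar w}(\beta)\,\overline{\beta'}\;T(P,Q)\ \text{ in } E.
\end{equation*}
Now $PQ\beta'=\beta W$, and $\vert\beta\vert<3/2$ in $E$. By \eqref{Ts}, we get $\vert T(P,Q)\vert^s\vert\beta'\vert\leq3\vert W\vert$ in $E$, hence
\begin{equation}\label{dbar}
\left\vert\frac{\partial u}{\partial\bar z}\right\vert\leq C\vert W\vert^{1/s}\vert\beta'\vert^{1-1/s}\ \text{ in } E.
\end{equation}

We estimate the two factors separately. On the unit circle, we have $\vert W\vert\leq sk(k+1)^2/2\leq2sk^3$. Applying the maximum principle to $W/z^k$, we obtain
\begin{equation}\label{wronsk}
\vert W(z)\vert^{1/s}\leq Ck^{3/s}\vert z\vert^j\ \text{ for } \vert z\vert\leq1.
\end{equation}
Next, $\beta$ maps $E$ into $\Delta$, and either it is constant or it takes each value at most $qk$ times. The area formula gives
\begin{equation}\label{area}
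\int_E\vert\beta'\vert^2\ud\lambda\leq qk\,\lambda(\Delta)\leq Ck.
\end{equation}

Since $E$ stays away from the poles of $\beta$, the function $\partial u/\partial\bar z$ is bounded on bounded sets. Green's formula therefore yields
\begin{equation*}
I_{l,r}-I_{l,r'}=\frac1\pi\int_{r'<\vert z\vert<r}\frac{\partial u}{\partial\bar z}\,\frac{\ud\lambda(z)}{z^{l+1}}.
\end{equation*}
The points of $Z$ do not contribute. As $u$ is bounded near them, we can remove small disks around them and let the radii tend to $0$; the case where $Z$ meets one of the two circles follows by continuity in $r$ and $r'$. We now use \eqref{dbar}, \eqref{wronsk}, the inequality $l\leq j$, and H\"older's inequality with exponents $\frac{2s}{s-1}$ and $\frac{2s}{s+1}$:
\begin{align*}
\vert I_{l,r}-I_{l,r'}\vert&\leq Ck^{3/s}\int_{E\cap\{\vert z\vert<r\}}\frac{\vert\beta'\vert^{1-1/s}}{\vert z\vert}\ud\lambda\\
&\leq Ck^{3/s}\left(\int_E\vert\beta'\vert^2\ud\lambda\right)^{\frac{s-1}{2s}}\left(\int_{\vert z\vert<r}\vert z\vert^{-\frac{2s}{s+1}}\ud\lambda\right)^{\frac{s+1}{2s}}.
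\end{align*}
The last integral equals $\pi(s+1)r^{2/(s+1)}$. By \eqref{area}, the right-hand side is at most $Ck^{(s+5)/(2s)}r^{1/s}$. Since $s\geq5$, this proves \eqref{cauchy}.
\end{proof}

\section{Proof of the regularity statements}\label{positive}
\subsection{Theorem \ref{finite}(i) in one variable}
Let $\Omega$ be an interval, put $k=sj$, and assume that $g=f^p$ and $h=f^q$ are of class $\cC^k$. By Lemma \ref{theta}, the function $f=\Theta(g,h)$ is continuous, and it is of class $\cC^k$ outside its zero set $F$. We have
\begin{equation*}
pgh'-qg'h=0\ \text{ in } \Omega,
\end{equation*}
because both terms are equal to $pqf^{s-1}f'$ outside $F$ and vanish on $F$. For $x\in\Omega$, let $P_x(t)$ and $Q_x(t)$ be the Taylor polynomials of degree $k$ of $g(x+t)$ and $h(x+t)$ at $t=0$. The identity above gives $pP_xQ_x'-qP_x'Q_x=o(t^{k-1})$, which means that $(P_x,Q_x)\in\mathcal J_k$. By Proposition \ref{key}, the functions
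\begin{equation*}
f_l(x)=l!\,\Lambda_l(P_x,Q_x),\qquad 0\leq l\leq j,
\end{equation*}
are continuous in $\Omega$. Moreover $f_0(x)=\Theta(P_x(0),Q_x(0))=f(x)$. We shall check that $f_l'=f_{l+1}$ for $0\leq l<j$.

If $x\notin F$, then $u=\Theta(P_x,Q_x)$ is holomorphic near $0$, so that $f_l(x)=u^{(l)}(0)$. By the chain rule, $u(t)$ and $f(x+t)=\Theta(g(x+t),h(x+t))$ have the same derivatives at $t=0$ up to order $k$. Hence $f_l=f^{(l)}$ and $f_l'=f_{l+1}$ outside $F$. By continuity of $f_l$ and $f_{l+1}$, the latter relation extends to the isolated points of $F$.

Let $F'$ be the closed set of non-isolated points of $F$. For $x\in F'$, Taylor's formula forces $P_x=Q_x=0$, so all the functions $f_l$ vanish on $F'$. Let $x\in F'$ and $y\in\Omega\setminus F'$, and let $x'$ be the point of $F'$ between $x$ and $y$ which is closest to $y$. Then $f_l(y)=\int_{x'}^yf_{l+1}(t)\ud t$, hence
\begin{equation*}
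\vert f_l(y)-f_l(x)\vert\leq\vert y-x\vert\max_{\vert t-x\vert\leq \vert y-x\vert}\vert f_{l+1}(t)\vert
\end{equation*}
when $y$ is close to $x$. This inequality is trivially true for $y\in F'$ as well. Since $f_{l+1}$ is continuous and vanishes at $x$, we get $f_l'(x)=0=f_{l+1}(x)$.

Thus $f$ is of class $\cC^j$, and
\begin{equation}\label{formula}
f^{(l)}(x)=l!\,\Lambda_l(P_x,Q_x)\ \text{ for } x\in\Omega \text{ and } 0\leq l\leq j.
\end{equation}
Applying \eqref{formula} and Proposition \ref{key} to $t\mapsto f(x+\rho t)$ at $t=0$, we see that \eqref{hyp} implies \eqref{concl}.

\subsection{Several variables}
Fix a unit vector $v$ and an integer $l\leq j$. By the one-variable case, $f$ is of class $\cC^j$ on every open segment of $\Omega$ parallel to $v$, and \eqref{hyp} implies \eqref{concl}. Formula \eqref{formula} expresses $\partial_v^lf(x)$ as a continuous function of the derivatives of $f^p$ and $f^q$ at $x$ up to order $sj$. Therefore $\partial_v^lf$ is continuous in $\Omega$. By Fubini's theorem, it is also the derivative of $f$ in the sense of distributions. Every operator $\partial^J$ of order $l$ is a linear combination of operators $\partial_v^l$. Hence all the distributional derivatives of $f$ up to order $j$ are continuous, and $f$ is of class $\cC^j$. This proves Theorem \ref{finite}(i), and with it Corollaries \ref{logconv} and \ref{matrix}.

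\subsection{Proof of Theorem \ref{main}(i)}
The sequence $L_l=l!M_l$ is logarithmically convex. Since $(sj)!\leq s^{sj}(j!)^s$, it satisfies $(L_{sj})^{1/s}\leq s^jj!M_j^{[s]}$. On a compact subset of $\Omega$, the assumption of Corollary \ref{logconv} holds with $B$ and $\sigma$ independent of $x$ and $v$, by \eqref{polar}. That corollary and a second use of \eqref{polar} give $f\in\cC_{M^{[s]}}(\Omega)$.

\section{Proof of optimality}\label{negative}
We look for a polynomial $P$ such that $P^{q/p}$ is very close to a polynomial at infinity, while $P^{1/p}$ is as far from one as possible. We then shrink the roots of $P$ into a small cluster near the real axis.

\subsection{Polynomials close to Davenport's bound}
Fix an integer $m\geq1$ and put
\begin{equation*}
d=sm-2.
\end{equation*}
With a point $z=(z_1,\ldots,z_{sm})$ of $\C^{sm}$, we associate the polynomials
\begin{equation*}
P(w)=\prod_{\nu\leq pm}(w-z_\nu),\qquad Q(w)=\prod_{\nu>pm}(w-z_\nu),
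\end{equation*}
of degrees $pm$ and $qm$. Set $\mu_\nu=q$ for $\nu\leq pm$ and $\mu_\nu=-p$ for $\nu>pm$, and let $S_l=\sum_\nu\mu_\nu z_\nu^l$. Then $S_0=0$ and, for $\vert w\vert>\max\vert z_\nu\vert$,
\begin{equation}\label{logratio}
\log\frac{P(w)^q}{Q(w)^p}=-\sum_{l\geq1}\frac{S_l}{l\,w^l}.
\end{equation}
In the same region, we expand the $p$-th root of $P$ as
\begin{equation}\label{root}
\varphi(w)=w^m\prod_{\nu\leq pm}\Big(1-\frac{z_\nu}{w}\Big)^{1/p}=R(w)+\sum_{l\geq1}\frac{c_l}{w^l}.
\end{equation}
Here $R$ is a monic polynomial of degree $m$, and $c_l$ is a homogeneous polynomial of degree $m+l$ in $z$.

We need the following theorem of Zannier \cite[Theorem 1]{Zan}; see also \cite[Sections 1--3]{PZ}. \emph{Consider two partitions of an integer $D$, with $n_1$ and $n_2$ parts. Assume that the greatest common divisor of all the parts is $1$ and that $n_1+n_2\leq D+1$. Then there are two coprime monic polynomials of degree $D$, whose root multiplicities are given by these partitions, and whose difference has degree $D+1-n_1-n_2$.} For squares and cubes, this is Stothers's theorem \cite{Sto} that Davenport's bound \cite{Dav} is attained.

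We apply it with $D=pqm$, the first partition having $pm$ parts equal to $q$ and the second $qm$ parts equal to $p$. This is allowed since $s\leq pq$. We obtain a point $z^0$ with pairwise distinct coordinates for which $P^q-Q^p$ has degree $pqm-(d+1)$. By \eqref{logratio},
\begin{equation}\label{DZ}
S_1(z^0)=\cdots=S_d(z^0)=0.
\end{equation}
The coefficient $c_1$ may vanish at $z^0$. The next lemma shows that this can be remedied by giving up one of the equations \eqref{DZ}.

\begin{lem}\label{config}
There is a point $z\in\C^{sm}$ at which $S_1=\cdots=S_{d-1}=0$ and $c_1\neq0$.
\end{lem}
\begin{proof}
At a point with distinct coordinates, the differentials of $S_1,\ldots,S_d$ are independent, by the Vandermonde determinant. Hence a small connected neighborhood $V$ of $z^0$ in $\{S_1=\cdots=S_{d-1}=0\}$ is a complex manifold of dimension $3$. Its points have distinct coordinates, and $S_d$ is part of a system of local coordinates centered at $z^0$.

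Suppose that $c_1$ vanishes identically on $V$. Since $P$ has simple roots, it is not equal to $R^p$. There is therefore a least integer $k\geq2$ such that $c_k$ is not identically zero on $V$. At a point of $V$ where $c_k\neq0$, the polynomial $P-R^p=\varphi^p-R^p$ is asymptotic to $pc_kw^{(p-1)m-k}$ at infinity. Thus $k\leq(p-1)m$, and
\begin{equation}\label{small}
0<m+k\leq pm<d.
\end{equation}

We claim that $c_k^d/S_d^{m+k}$ is constant on the connected manifold $V^*=V\setminus\{S_d=0\}$. Fix $z\in V^*$. At infinity, we have $\sum_\nu\mu_\nu/(w-z_\nu)=S_dw^{-d-1}+O(w^{-d-2})$. The product of this rational function with $PQ$, which has degree $d+2$, is therefore a polynomial of degree exactly $1$. Its root $w_0$ is distinct from all the $z_\nu$, since $\mu_\nu\neq 0$, and it satisfies
\begin{equation}\label{crit}
\sum_\nu\frac{\mu_\nu}{z_\nu-w_0}=0.
\end{equation}
Consider, at the point $z$, the three vectors
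\begin{equation*}
X_1=\sum_\nu\frac{\partial}{\partial z_\nu},\qquad X_2=\sum_\nu z_\nu\frac{\partial}{\partial z_\nu},\qquad X_3=\sum_\nu\frac{1}{z_\nu-w_0}\,\frac{\partial}{\partial z_\nu}.
\end{equation*}
(The last one is the classical variation which moves the free critical value of $P^q/Q^p$.) They are independent, because there are at least three distinct $z_\nu$. For $1\leq l\leq d$, we have $X_1S_l=lS_{l-1}=0$ and $X_2S_l=lS_l$. By \eqref{crit}, we also have
\begin{equation*}
X_3S_l=l\sum_\nu\mu_\nu\frac{z_\nu^{l-1}-w_0^{l-1}}{z_\nu-w_0}=0,
\end{equation*}
since this sum is a linear combination of $S_0,\ldots,S_{l-2}$. The three vectors thus form a basis of the tangent space of $V$ at $z$, and
\begin{equation}\label{XS}
X_1S_d=0,\qquad X_2S_d=d\,S_d,\qquad X_3S_d=0.
\end{equation}

We now compute their action on $c_k$. From $X_1\varphi=-\varphi'$ we get $X_1c_k=(k-1)c_{k-1}=0$. By homogeneity, $X_2c_k=(m+k)c_k$. Finally,
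\begin{equation*}
\frac{X_3\varphi}{\varphi}=-\frac1p\sum_{\nu\leq pm}\frac{1}{(w-z_\nu)(z_\nu-w_0)}=-\frac{1}{p(w-w_0)}\sum_{\nu\leq pm}\Big(\frac{1}{w-z_\nu}+\frac{1}{z_\nu-w_0}\Big),
\end{equation*}
so that
\begin{equation*}
(w-w_0)X_3\varphi=-\varphi'+\frac{P'(w_0)}{pP(w_0)}\,\varphi.
\end{equation*}
Compare the coefficients of $w^{-(k-1)}$, which is a negative power of $w$. On the right, this coefficient is zero, because $c_1,\ldots,c_{k-1}$ vanish at $z$. On the left, it is $X_3c_k-w_0X_3c_{k-1}$, and $X_3c_{k-1}=0$ because $c_{k-1}$ vanishes on $V$. Hence $X_3c_k=0$. Together with \eqref{XS}, this shows that $X_1$, $X_2$ and $X_3$ annihilate $c_k^d/S_d^{m+k}$, which proves the claim.

We therefore have $c_k^d=c\,S_d^{m+k}$ on $V$, for some constant $c\neq0$. Restrict this identity to a curve through $z^0$ parametrized by $S_d$ and compare the orders of vanishing. We find that $d$ divides $m+k$, which contradicts \eqref{small}.
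\end{proof}

\subsection{Building blocks}
\begin{lem}\label{block}
There is a constant $A\geq4$, depending only on $p$, $q$ and $m$, with the following property. For any integer $j>2m$ and any real numbers $0<\eta\leq1$ and $0<\tau\leq2^{-j}/A$, there is a real-analytic function $u:[-1,1]\to(0,\infty)$ such that
\begin{align}
&\vert(u^r)^{(l)}\vert\leq A\,2^l\,l!\,(1+\tau^d\eta^{-l})\ \text{ on } [-1,1],\ \text{ for } r\in\{p,q\},\ l\in\N,\label{upper}\\
&\vert u^{(j)}(0)\vert\geq A^{-1}j!\,\tau^{m+1}\eta^{2m-j}.\label{lower}
\end{align}
\end{lem}
\begin{proof}
Fix a point $z$ as in Lemma \ref{config}. By homogeneity, we may assume that $\vert z_\nu\vert\leq1$ for all $\nu$. The constants implied by the notation $O(\cdot)$ below depend only on $p$, $q$, $m$ and this point. Let $\theta$ be a complex number of modulus $\tau\leq1/4$, whose argument will be chosen later. Let $P_\theta$, $Q_\theta$, $R_\theta$ and $\varphi_\theta$ be the objects associated with the point $\theta z$, so that $\varphi_\theta(w)=\theta^m\varphi(w/\theta)$. By \eqref{logratio} and \eqref{root}, we have, uniformly for $\vert w\vert\geq1/2$,
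\begin{gather}
\varphi_\theta^p=P_\theta,\qquad\varphi_\theta^q=Q_\theta\cdot(1+O(\tau^d)),\label{powers}\\
\varphi_\theta(w)=R_\theta(w)+c_1\theta^{m+1}w^{-1}+O(\tau^{m+2}).\label{laurent}
\end{gather}
Moreover, $R_\theta(w)=w^m+O(\tau)$ for $\vert w\vert\leq2$. We define
\begin{equation*}
U(y)=\varphi_\theta(y+i)\,\overline{\varphi_\theta(\bar y+i)},\qquad u(x)=\eta^{2m}U(x/\eta).
\end{equation*}
The function $U$ is holomorphic near the strip $\vert\Im y\vert\leq1/2$ and positive on $\R$.

Let $r\in\{p,q\}$. By \eqref{powers}, in the strip $\vert\Im x\vert\leq\eta/2$ we have $u^r=\Pi_r\cdot(1+O(\tau^d))$, where $\Pi_r$ is a monic polynomial of degree $2rm$ whose roots are of the form $\eta(\theta z_\nu-i)$ or their conjugates. In particular, $\Pi_r=O(1)$ for $\vert x\vert\leq2$. Apply Cauchy's estimates at the points of $[-1,1]$, to $\Pi_r$ on disks of radius $1$ and to $u^r-\Pi_r$ on disks of radius $\eta/2$. This gives \eqref{upper}.

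By \eqref{laurent}, for $\vert y\vert\leq1/2$, the function $U(y)$ is the sum of a polynomial of degree $2m$, of
\begin{equation*}
c_1\theta^{m+1}\frac{(y-i)^m}{y+i}+\overline{c_1\theta^{m+1}}\;\frac{(y+i)^m}{y-i},
\end{equation*}
and of a holomorphic remainder which is $O(\tau^{m+2})$. The function $(y-i)^m/(y+i)$ differs from $(-2i)^m/(y+i)$ by a polynomial of degree less than $m$. Its Taylor coefficient $\omega_j$ of order $j$ at $0$ therefore has modulus $2^m$, and
\begin{equation*}
\frac{U^{(j)}(0)}{j!}=2\Re\big(c_1\omega_j\theta^{m+1}\big)+O(2^j\tau^{m+2}).
\end{equation*}
Choose the argument of $\theta$ so that $c_1\omega_j\theta^{m+1}>0$. As $2^j\tau\leq1/A$, we get $U^{(j)}(0)/j!\geq\vert c_1\vert\tau^{m+1}$ provided $A$ is large enough, and \eqref{lower} follows.
\end{proof}

\subsection{End of the proofs}
We set
\begin{equation*}
\gamma=\frac{d}{m+1}=s-\frac{s+2}{m+1}.
\end{equation*}
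Both counter-examples will be sums of localized blocks, of the form
\begin{equation}\label{sum}
f=\sum_{\nu\geq1}b_\nu,\qquad b_\nu(x)=a_\nu\,(\chi_\nu u_\nu)(x-2^{-\nu}).
\end{equation}
Here $a_\nu>0$, the function $u_\nu$ is given by Lemma \ref{block}, and $\chi_\nu:\R\to[0,1]$ is smooth, equal to $1$ near $0$ and supported in $(-2^{-\nu-2},2^{-\nu-2})$. The supports of the $b_\nu$ are pairwise disjoint. Hence $f\geq0$, $f^r=\sum b_\nu^r$ for $r\in\{p,q\}$, and $f^{(j)}(2^{-\nu})=a_\nu u_\nu^{(j)}(0)$ for all $j$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $m$ so large that $\gamma>\kappa$. For $j>2m$, let $U_j$ be the function given by Lemma \ref{block} with
\begin{equation*}
\eta=t_{\lfloor\kappa j\rfloor},\qquad\tau=2^{-j}A^{-1}h_M(\eta)^{1/d}.
\end{equation*}
Since $\tau^d\eta^{-l}\leq h_M(\eta)\eta^{-l}\leq M_l$, estimate \eqref{upper} gives
\begin{equation}\label{unif}
\vert(U_j^r)^{(l)}\vert\leq2A\,2^l\,l!M_l\ \text{ on } [-1,1],\ \text{ for } r\in\{p,q\},\ l\in\N.
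\end{equation}
By \eqref{contact}, we have $M_j^{[\kappa]}=\eta^{-j}h_M(\eta)^{1/\kappa}$. Thus \eqref{lower} reads
\begin{equation*}
\vert U_j^{(j)}(0)\vert\geq j!\,2^{-(m+1)j}M_j^{[\kappa]}\cdot A^{-m-2}\eta^{2m}h_M(\eta)^{\frac1\gamma-\frac1\kappa}.
\end{equation*}
As $j\to\infty$, the number $\eta$ tends to $0$, and $h_M(\eta)$ tends to $0$ faster than any power of $\eta$. Since $1/\gamma<1/\kappa$, we obtain
\begin{equation}\label{large}
\vert U_j^{(j)}(0)\vert\geq j!\,2^{-(m+1)j}M_j^{[\kappa]}\ \text{ for all large } j.
\end{equation}

Choose the functions $\chi_\nu$ as in \eqref{cutoff}. By \eqref{unif}, Leibniz's formula and the inequality $M_lM_{l'}\leq M_{l+l'}$, the norms $\Vert\chi_\nu^rU_j^r\Vert_4$ are bounded by a constant which depends on $\nu$ but not on $j$. We can therefore fix $a_\nu>0$ such that $\Vert(a_\nu\chi_\nu U_j)^r\Vert_4\leq2^{-\nu}$ for $r\in\{p,q\}$ and all $j>2m$. Next, since $M^{[\kappa]}\not\preceq N$, estimate \eqref{large} provides an integer $j_\nu>\max(\nu,2m)$ such that
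\begin{equation*}
a_\nu\big\vert U_{j_\nu}^{(j_\nu)}(0)\big\vert\geq\nu^{j_\nu}j_\nu!\,N_{j_\nu}.
\end{equation*}
Define $f$ by \eqref{sum} with $u_\nu=U_{j_\nu}$. Then $f^p$ and $f^q$ are smooth with $\Vert f^p\Vert_4\leq1$ and $\Vert f^q\Vert_4\leq1$, so they belong to $\cC_M(\R)$. The function $f$ is smooth by Theorem \ref{finite}(i). Finally, $\vert f^{(j_\nu)}(2^{-\nu})\vert\geq\nu^{j_\nu}j_\nu!\,N_{j_\nu}$ for every $\nu$, hence $f\notin\cC_N(\R,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(ii)]
Take $m=\lfloor\sqrt j\rfloor$. The assumption on $k$ forces $\sqrt j>3$, hence $j>2m$. Moreover,
\begin{equation*}
\gamma(j-2m)=sj-2sm-(s+2)\frac{j-2m}{m+1}>sj-(3s+2)\sqrt j\geq k.
\end{equation*}
Apply Lemma \ref{block} with $\tau=2^{-j}A^{-1}\eta^{k/d}$. By \eqref{upper}, the derivatives of $u^p$ and $u^q$ up to order $k$ are bounded independently of $\eta$. By \eqref{lower}, $\vert u^{(j)}(0)\vert$ is at least a positive constant times $\eta^{k/\gamma+2m-j}$, which tends to infinity as $\eta\to0$.

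In \eqref{sum}, take any admissible cutoff functions $\chi_\nu$. Choose first $a_\nu$ so small that the $\cC^k$ norms of $b_\nu^p$ and $b_\nu^q$ are at most $2^{-\nu}$, whatever the value of $\eta$ used to define $u_\nu$. Then choose this value so small that $a_\nu\vert u_\nu^{(j)}(0)\vert\geq\nu$. The functions $f^p$ and $f^q$ are of class $\cC^k$, and $f^{(j)}$ is unbounded in every punctured neighborhood of $0$.
\end{proof}

\end{document}
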